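# When is a corner of a Leavitt path algebra a Leavitt path algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Nam proved that every corner of the Leavitt path algebra of a finite graph is a Leavitt path algebra. For infinite graphs this can fail. We determine exactly when it holds, for every row-countable graph, every idempotent and every field. The main step also classifies the purely infinite simple Leavitt path algebras of all countable graphs in which infinitely many edges lie on cycles. This extends the Ruiz–Tomforde classification to graphs with infinitely many vertices.

## 1. Introduction

Fix a field $K$ and write $L(E)=L_K(E)$. All isomorphisms, functors and Morita equivalences are $K$-linear.

### Previous results

Abrams and Nam [AN] proved that if $E$ is finite and $Q\ne0$ is a finitely generated projective $L(E)$-module, then $\operatorname{End}(Q)$ is a Leavitt path algebra. In particular, every nonzero corner of $L(E)$ is one. Nasr-Isfahani [N, Theorem 4.3], following Crisp [Cr], treated corners given by sums of vertices from which only finitely many vertices can be reached. The $C^*$-analogue for graphs with finitely many vertices is due to Arklint, Gabe and Ruiz [AGR].

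For arbitrary graphs, Abrams, Dokuchaev and Nam [ADN] showed that $\operatorname{End}(Q)$ is always a Steinberg algebra, but need not be a Leavitt path algebra. To my knowledge, no criterion for it to be a Leavitt path algebra was known.

The problem is tied to classification. Purely infinite simple Leavitt path algebras of finite graphs are determined up to Morita equivalence by $K_0$ and the sign of a determinant [ALPS]. Ruiz and Tomforde [RT, Theorem 7.4], building on Sørensen [S], classified the simple algebras of countable graphs with finitely many vertices and infinitely many edges. Neither result covers graphs with infinitely many vertices.

### New results

For a regular vertex $x$, its *row* is $a(x)=\sum_{s(e)=x}r(e)\in\mathbb N^{(E^0)}$. Define
$$\partial_E:\mathbb Z^{(\operatorname{Reg}E)}\to\mathbb Z^{(E^0)},\qquad \partial_Ex=a(x)-x .$$
A *component* is a maximal strongly connected subgraph containing a cycle. We regard it as a graph in its own right, so edges leaving it are discarded. An infinite path is *transient* if it does not eventually stay in one component. Two infinite paths are *tail equivalent* if they agree after deleting finite initial segments.

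**Definition.** An *end* of a graph is a sink, a component, or a tail equivalence class of transient paths. A countable row-finite graph is *tame* if

1. it has finitely many ends, and
2. for every infinite component $C$, the group $\operatorname{coker}\partial_C$ is finitely generated and
$$\operatorname{rank}\ker\partial_C<\operatorname{rank}\operatorname{coker}\partial_C .$$

**Theorem A.** Let $E$ be row-finite and let $Q\neq0$ be a finitely generated projective right $L(E)$-module. Write $Q\cong v_1L(E)\oplus\dots\oplus v_kL(E)$, and let $G$ be the subgraph reachable from $v_1,\dots,v_k$. The following are equivalent.

- (a) $\operatorname{End}(Q)$ is isomorphic to a Leavitt path algebra.
- (b) $\operatorname{End}(Q)$ is Morita equivalent to a unital Leavitt path algebra.
- (c) $G$ is tame.

Such a decomposition of $Q$ always exists, and $Q=\varepsilon L(E)$ gives the corner $\varepsilon L(E)\varepsilon$. A row-countable graph has the same category of projective modules as its desingularization, which is row-finite. So Theorem A settles the question for all row-countable graphs, and the answer does not depend on $K$. Finite graphs are trivially tame, which recovers [AN].

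**Theorem B.** Let $E,F$ be countable graphs with purely infinite simple Leavitt path algebras. Suppose that in each graph infinitely many edges lie on cycles.

1. $L(E)$ and $L(F)$ are Morita equivalent if and only if $\operatorname{coker}\partial_E\cong\operatorname{coker}\partial_F$ and $\ker\partial_E\cong\ker\partial_F$.
2. For nonzero idempotents $\varepsilon,\eta$, we have $\varepsilon L(E)\varepsilon\cong\eta L(F)\eta$ if and only if $(K_0(L(E)),[\varepsilon])\cong(K_0(L(F)),[\eta])$ and $\ker\partial_E\cong\ker\partial_F$.
3. If $E^0$ and $F^0$ are infinite, the conditions in (1) are equivalent to $L(E)\cong L(F)$.

The groups in Theorem B need not be finitely generated. The theorem does not address the determinant question for finite graphs. Graphs with uncountable emitters are treated here only when they have finitely many vertices (Proposition 2.3).

**Sources of the method.** Viewing $L(E)$ as obtained by universally adjoining isomorphisms comes from Bergman [Be] and Ara–Moreno–Pardo [AMP]; compare Preusser [P]. Proposition 4.4 is a one-sided version of the positive factorization arguments of Franks [F] and Boyle [Bo]. It keeps prescribed generators fixed, and this permits an exact back-and-forth argument in the style of Elliott.

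## 2. Preliminaries

We use the conventions of [AAS]. For a hereditary set $H$, let $E_H$ and $E\setminus H$ be the subgraphs induced on $H$ and on its complement. In a commutative monoid, $a\le b$ means that $b=a+c$ for some $c$. An *order ideal* is a submonoid closed downwards.

Let $\mathcal P(E)$ be the category of finitely generated projective unitary right $L(E)$-modules. Morita equivalence of $L(E)$ and $L(F)$ amounts to $\mathcal P(E)\simeq\mathcal P(F)$. We write $v$ for the object $vL(E)$. We use the following known facts.

**(F1)** [AMP] If $E$ is row-finite, the monoid of isomorphism classes in $\mathcal P(E)$ is
$$M(E)=\langle E^0\mid x=a(x),\ x\text{ regular}\rangle .$$
Sending $H$ to the submonoid $J_H$ it generates is a lattice isomorphism from hereditary saturated sets to order ideals. Moreover, $M(E)/J_H\cong M(E\setminus H)$ and $L(E)/I(H)\cong L(E\setminus H)$.

**(F2)** [AG, Theorem 4.3] For any $E$, each object of $\mathcal P(E)$ is a finite direct sum of vertices and modules $(x-\sum_{e\in Z}ee^*)L(E)$, where $x$ is an infinite emitter and $Z\subset s^{-1}(x)$ is finite.

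**(F3)** [AAS] If $H$ is hereditary, then $L(E_H)=\sum_{v,w\in H}vL(E)w$. If $E$ is acyclic, then $L(E)$ is locally finite-dimensional.

**(F4)** [GRTW, §3] For countable $E$, we have $K_0(L(E))=\operatorname{coker}\partial_E$, compatibly with the classes of vertices, and
$$K_1(L(E))\cong\ker\partial_E\oplus(\operatorname{coker}\partial_E\otimes K^\times).$$

**Lemma 2.1.** If $E,F$ are countable and $\mathcal P(E)\simeq\mathcal P(F)$, then $\partial_E$ and $\partial_F$ have isomorphic kernels and isomorphic cokernels.

*Proof.* The cokernel is $K_0$. Extending scalars gives a Morita equivalence over the algebraic closure $\overline K$. The group $\overline K^\times$ is divisible and $\ker\partial_E$ is free. By (F4), $\ker\partial_E$ is therefore the quotient of $K_1(L_{\overline K}(E))$ by its maximal divisible subgroup. ∎

Two infinite sequences in a commutative monoid are *equivalent* if they are related by finitely many of the following operations and their inverses: cut the sequence into consecutive finite blocks, and replace each block by its sum.

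The next lemma collects the graph moves we need. Moves (M1)–(M3) are standard; see [DT, S].

**Lemma 2.2.** Each of the following preserves $\mathcal P(E)$ up to equivalence. Vertices that are retained correspond to themselves.

- **(M1)** Pass to $E_H$, where $H$ is hereditary with saturation $E^0$.
- **(M2)** Partition $s^{-1}(x)$ into sets $Z_0,Z_1,\dots$, attach a new path $x=t_0\to t_1\to\cdots$, and let the edges of $Z_j$ start at $t_j$. We allow two cases: (i) there are just two sets, both nonempty, and $Z_0$ is finite; (ii) $s^{-1}(x)$ is countably infinite and all the $Z_j$ are finite, possibly empty.
- **(M3)** Delete a regular vertex $x$ with no loop, replacing each edge $e$ into $x$ by edges $ef$, for $f\in s^{-1}(x)$.

In the remaining moves $H$ is hereditary, and $W$ is the set of vertices of $H$ that receive an edge from outside $H$.

- **(M4)** Suppose $\Phi:\mathcal P(E_H)\simeq\mathcal P(F)$ sends each $w\in W$ to a direct sum of vertices. Replace $E_H$ by $F$, and replace each edge from outside $H$ to $w$ by edges to the summands of $\Phi(w)$.
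- **(M5)** Let $G$ consist of the vertices $(E^0\setminus H)\cup W$ and the edges starting outside $H$. Suppose the elements of $W$ are also sinks of a graph $G'$, and some equivalence $\mathcal P(G)\simeq\mathcal P(G')$ fixes them up to isomorphism. Replace $G$ by $G'$.
- **(M6)** Suppose $x\notin H$ emits countably infinitely many edges into $H$, with ranges $h_1,h_2,\dots$. Replace them by edges with ranges $h'_1,h'_2,\ldots\in H$, where the two sequences are equivalent in the monoid of isomorphism classes of $\mathcal P(E_H)$.

*Proof.* For (M1), the functor $\mathcal P(E_H)\to\mathcal P(E)$ is fully faithful by (F3). The vertices isomorphic to sums of vertices of $H$ form a saturated set, so the functor is essentially surjective.

For the other moves, let $\mathcal D$ be any $K$-linear additive category in which idempotents split. A *representation* of $E$ in $\mathcal D$ consists of objects $X_v$ and maps $e:X_{r(e)}\to X_{s(e)}$ and $e^*:X_{s(e)}\to X_{r(e)}$. We require $e^*f=\delta_{e,f}$ for edges with a common source, and $\sum_{s(e)=x}ee^*=1$ at each regular vertex $x$.

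These relations present $L(E)$, viewed as a category with object set $E^0$. Its completion under finite sums and summands is $\mathcal P(E)$. So representations are the same as functors $\mathcal P(E)\to\mathcal D$, and it suffices to identify the representations of the two graphs, naturally in $\mathcal D$. We use one observation:

> (†) A finite orthogonal family of split injections $X_i\to X$, with chosen retractions, is the same as one split injection $\bigoplus X_i\to X$ with a chosen retraction. The associated idempotent of $X$ is the same.

For (M2), take $X_{t_j}$ to be the image of $1-\sum ee^*$, where the sum is over $Z_0\cup\dots\cup Z_{j-1}$. Conversely, compose along the new path.

For (M3), the edges leaving $x$ identify $X_x$ with $\bigoplus_{s(f)=x}X_{r(f)}$. Apply (†) to the edges entering $x$.

For (M4), use $\Phi$ to identify representations of $E_H$ and $F$, and apply (†) to the edges entering $H$.

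For (M5), a representation of $E$ is a representation of $G$ and one of $E_H$, together with identifications of their objects at $W$.

For (M6), there is no summation relation at $x$. We may group the split injections into blocks by (†), and transport them along isomorphisms coming from $\mathcal P(E_H)$. ∎

The proof allows (M2)(ii) to be applied at all infinite emitters of a row-countable graph $E$ at once. The resulting row-finite graph is the *desingularization* $\widetilde E$. We leave sinks unchanged.

The next result is essentially a combination of [AN], [ADN] and [N]. We include a short proof, which performs Crisp's construction one edge at a time.

**Proposition 2.3.** Let $F$ have finitely many vertices and any number of edges.

1. Finitely many moves (M2)(i) turn any given finite set of objects of $\mathcal P(F)$ into direct sums of vertices.
2. For each nonzero $Q\in\mathcal P(F)$, the algebra $\operatorname{End}(Q)$ is a Leavitt path algebra.

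*Proof.* (1) Decompose the objects by (F2). At each infinite emitter $x$ involved, let $Z_0$ be the union of the sets $Z$ that occur. After the move, $(x-\sum_{e\in Z}ee^*)L(F)$ becomes $t_1\oplus\bigoplus_{e\in Z_0\setminus Z}r(e)$.

(2) By (1), we may assume $Q=\bigoplus_{v\in Y}n_vv$ with all $n_v\ge1$. Suppose an edge $f$ goes from $x\in Y$ to $y\notin Y$. If $f$ is the only edge leaving $x$, apply (M3) at $x$. Otherwise apply (M2)(i) with $Z_0=\{f\}$, and then (M3) at $x$. In $Q$, each copy of $x$ is replaced by $y$ or by $y\oplus t_1$, respectively. So $|F^0\setminus Y|$ decreases by one.

We may therefore assume that $Y$ is hereditary. By (F3), we may replace $F$ by $F_Y$. Attach $n_v-1$ sources at each $v$, each emitting one edge to $v$. By (M1), $Q$ corresponds to the sum of all vertices of the new graph $F'$. Hence $\operatorname{End}(Q)\cong L(F')$. ∎

## 3. Tameness is necessary

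In this section $E$ and $G$ are countable and row-finite. Let $\nu(E)$ be the number of ends of $E$. Following edges from any vertex shows that a nonempty graph has $\nu\geq1$.

Let $H$ be hereditary and saturated. The sinks of $E\setminus H$ are exactly the sinks of $E$ outside $H$. Each component lies in $H$ or in its complement. Each infinite path either avoids $H$ or eventually stays in it. Therefore
$$\nu(E)=\nu(E_H)+\nu(E\setminus H),\qquad E\text{ is tame}\iff E_H\text{ and }E\setminus H\text{ are tame}.\tag{3.1}$$
In particular, strictly increasing chains of hereditary saturated sets have length at most $\nu(E)$.

We also use the following observation.

> (‡) If $D$ is hereditary and $v$ lies in its saturation, then every sink reachable from $v$ lies in $D$, and every infinite path from $v$ enters $D$.

Indeed, the vertices with this property form a saturated set containing $D$.

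A nonempty graph $G$ is *cofinal* if its only hereditary saturated sets are $\emptyset$ and $G^0$. A *ray* is a graph $t_0\to t_1\to\cdots$ with distinct vertices and no other edges.

**Lemma 3.1.** A cofinal graph $G$ satisfies one of the following.

1. $G$ has a hereditary subgraph $C$, called a *core*, which is a sink, a ray or a component. In this case $\nu(G)=1$.
2. $G$ is acyclic, and every vertex reaches a vertex emitting at least two edges. In this case $\nu(G)=\infty$.

*Proof.* By (‡), every nonempty hereditary set contains all sinks and is entered by all infinite paths. Suppose $C$ is a component and $v$ is reachable from $C$. A path running forever around a cycle of $C$ enters the set reachable from $v$, so $v\in C$. Thus every component is hereditary.

If there are no sinks or cycles and some vertex reaches no branching vertex, that vertex starts a hereditary ray. In each of these cases, (‡) gives $\nu(G)=1$.

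In the remaining case there are uncountably many infinite paths, all transient, and each tail class is countable. ∎

**Lemma 3.2.** A cofinal graph $G$ is tame if and only if at least one of the following holds.

- (α) Some nonzero object of $\mathcal P(G)$ has a finitely generated endomorphism algebra.
- (β) Some nonzero object $P$ has $P\oplus P$ as a summand, $\operatorname{coker}\partial_G$ is finitely generated, and $\operatorname{rank}\ker\partial_G<\operatorname{rank}\operatorname{coker}\partial_G$.

*Proof.* If the core is a sink, a ray or a finite component, then $G$ is tame. Also (α) holds, with endomorphism algebra $K$, $K$ or $L(C)$, respectively.

In case (2) of Lemma 3.1, $G$ is not tame. All endomorphism algebras are locally finite-dimensional. They are therefore directly finite, so (β) fails. Every nonzero object is a sum of two nonzero objects, so its endomorphism algebra is infinite-dimensional. Hence (α) fails too.

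Finally, let the core be an infinite component $C$. By (M1) and Lemma 2.1, we may assume $G=C$. A vertex $v$ has two distinct first-return paths, so $v\oplus v$ is a summand of $v$. Thus (β) is equivalent to tameness. It remains to show that (α) fails.

A full corner $pRp$ of a finitely generated unital algebra $R$ is finitely generated. Indeed, if $1=\sum a_ipb_i$, it is generated by the elements $pa_ip$, $pb_ip$ and $pb_iga_jp$, with $g$ running over generators of $R$. By cofinality, $v$ is a summand of a multiple of any nonzero object, and conversely. So (α) would make $vL(C)v$ finitely generated.

Suppose it is. Choose a finite set $T$ of vertices containing a cycle $\delta$ at $v$ and all paths occurring in expressions $\sum k\mu\lambda^*$ for the generators. The algebra $L(C)$ acts on the span of the infinite paths: $e$ prepends an edge and $e^*$ deletes it. Our generators preserve the span of the paths from $v$ that stay in $T$. But if $\gamma$ is a closed path at $v$ that leaves $T$, then $\gamma\delta^\infty$ is outside this span. This is a contradiction. ∎

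**Proposition 3.3.** If $\mathcal P(E)\simeq\mathcal P(F)$ and $F$ has finitely many vertices, then $E$ is tame.

*Proof.* The algebra $L(F)$ has countable dimension, so $F$ is countable. We first show that $\widetilde F$ is tame.

Its sinks lie in $F^0$, and each component meets $F^0$. A transient path visits $F^0$ only finitely often, so it eventually follows one of the finitely many added tails. Thus $\nu(\widetilde F)<\infty$.

An infinite component $C$ meets each tail in an initial segment, so it contains $k\ge1$ entire tails. Let $Y$ be the finite set obtained from $C^0$ by deleting the vertices $t_j$, $j\ge1$, of these tails. Let $Y'$ be $Y$ with their $k$ initial vertices also deleted.

Then $\partial_C$ maps $\mathbb Z^{Y'}$ into $\mathbb Z^Y$. On the quotients it induces $t_0\mapsto t_1$ and $t_j\mapsto t_{j+1}-t_j$ for $j\geq1$, which is bijective. So $\partial_C$ has the same kernel and cokernel as a map $\mathbb Z^{|Y|-k}\to\mathbb Z^{|Y|}$. Hence $\widetilde F$ is tame.

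Take a maximal chain of hereditary saturated sets in $\widetilde F$; it is finite. By (F1), the equivalence $\mathcal P(\widetilde F)\simeq\mathcal P(E)$ carries it to a maximal chain $\emptyset=H_0\subset\dots\subset H_n=E^0$. The layers $E_{H_i}\setminus H_{i-1}$ are cofinal.

By (F1) and (F3), the category of the $i$th layer is obtained by taking the objects with class in $J_{H_i}$ and killing the maps that factor through objects with class in $J_{H_{i-1}}$. So corresponding layers of $E$ and $\widetilde F$ have equivalent categories. By Lemmas 2.1 and 3.2, all layers of $E$ are tame. Now apply (3.1). ∎

## 4. Row operations

All graphs in this section are row-finite, so they are specified by their vertices and rows. Let $E|T$ have all the vertices of $E$ but only the edges starting in $T$. Let $E^x$ be $E$ with the edges starting at $x$ deleted.

Suppose two graphs have the same vertices and the same edges starting in a set $S$. An *$S$-isomorphism* between their algebras is one that fixes every vertex, and fixes $e$ and $e^*$ whenever $s(e)\in S$.

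In a commutative monoid, write $z\ll a$ if $a+z\le a$. For fixed $a$, these elements $z$ form an order ideal. If $z\ll b\le a$, then $z\ll a$. Call $a$ *large* if $z\ll a$ for all $z$. The next lemma is an argument of Cuntz [Cu].

**Lemma 4.1.** Large elements with the same class in the Grothendieck group are equal.

*Proof.* Suppose $a+c=b+c$. Write $a=a+z$ and $b=b+z'$ with $c\le z$ and $c\le z'$. Then $a=b+z$ and $b=a+z'$. Hence $a=b+z'+z=a+z'=b$. ∎

**Lemma 4.2 (rewriting).** Let $x$ be regular, and suppose $a'\in\mathbb N^{(E^0)}$ equals $a(x)$ in $M(E^x)$. Let $E'$ be obtained by replacing the row at $x$ by $a'$. Then there is an $(E^0\setminus\{x\})$-isomorphism $L(E)\to L(E')$. Moreover, $\partial_{E'}=\partial_EV$, where $V$ fixes the other regular vertices and adds an integer combination of them to $x$.

*Proof.* The algebra $L(E)$ is obtained from $L(E^x)$ by universally adjoining an isomorphism $u:a(x)\to x$. Here $u$ is the row matrix of the edges leaving $x$, and $u^{-1}$ is the column of their ghost edges. Similarly, $L(E')$ is obtained by adjoining $u':a'\to x$.

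Choose an isomorphism $g:a(x)\to a'$ over $L(E^x)$. The assignments $u\mapsto u'g$ and $u'\mapsto ug^{-1}$ define inverse isomorphisms. The last assertion holds because $a'-a(x)\in\operatorname{im}\partial_{E^x}$. ∎

In particular, if $z\ll a(x)$ in $M(E^x)$, we can replace $a(x)$ by $a(x)+z+d$ for some $d\in\mathbb N^{(E^0)}$. We call this *enlarging the row at $x$ by $z$*. It only adds edges.

In $M(E^x)$ we have $z\le y$ whenever a path from $y$ to $z$ uses no edge starting at $x$. Taking shortest paths gives two consequences. If $y$ reaches $x$, then $x\le y$. If $x$ reaches $z\ne x$, then $z\le a(x)$.

**Lemma 4.3 (limits).** Let $E_0,E_1,\dots$ have the same vertices and the same set $R$ of regular vertices. Let $\emptyset=T_0\subset T_1\subset\cdots$ have union $R$. Suppose that, for each $n\geq1$,

- $E_{n-1}$ and $E_n$ have the same rows on $T_{n-1}$ and outside $T_n$, and
- there is a $T_{n-1}$-isomorphism $\theta_n:L(E_{n-1}|T_n)\to L(E_n|T_n)$.

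Define $D$ by $D|T_n=E_n|T_n$. Then there is an isomorphism $L(E_0)\cong L(D)$ fixing the vertices.

*Proof.* For $m\ge n$, extend $\theta_n$ to an isomorphism $L(E_{n-1}|T_m)\to L(E_n|T_m)$ by fixing the additional edges and ghost edges. The isomorphisms
$$\theta_m\cdots\theta_1:L(E_0|T_m)\to L(D|T_m)$$
are compatible as $m$ grows. Pass to the direct limit. ∎

Call a finite graph *good* if every vertex is reachable from every regular vertex, and some vertex has at least two loops.

**Proposition 4.4.** Let $G,G'$ be good graphs with the same vertex set $X$ and the same set $R$ of regular vertices. Let $S\subset R$ with $|R\setminus S|\ge3$. Suppose $\partial_{G'}=\partial_GV$, where $V\in SL(\mathbb Z^R)$ fixes each element of $S$. Then there is an $S$-isomorphism $L(G)\to L(G')$.

*Proof.* Call the vertices of $R\setminus S$ *free*. We connect $G$ and $G'$ by rewritings at free vertices.

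*Step 1: we may assume that $\partial x$ has all coordinates positive for every free $x$, in both graphs.*

Let $p$ have two loops. For free $x\ne p$, we have $x\le p\ll p\le a(x)$ in $M(G^x)$. Enlarging by $2x$, we give every free vertex two loops.

Now fix $z\in X$. Among all paths from free vertices to $z$, choose a shortest one, starting at $y$ say. It contains no other free vertex. For every free $x\ne y$, we have $z\le y\ll y\le a(x)$ in $M(G^x)$, so we can enlarge the row at $x$ by $z$. After that, for such an $x$, we have $z\le x\ll x\le a(y)$ in $M(G^y)$. So we can also enlarge the row at $y$ by $z$.

Do this for all $z$, and do the same in $G'$. By Lemma 4.2, the hypothesis on $V$ is preserved.

*Step 2: reduction to a statement about bases.*

Put $\partial=\partial_G$. Call $\pi\in\mathbb Z^R$ *positive* if all coordinates of $\partial\pi$ are positive. Any vector becomes positive after adding a sufficiently large multiple of a positive vector.

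A *positive basis* is a basis $b=(b_x)_{x\in R}$ of determinant $1$, with $b_s=s$ for $s\in S$ and $b_x$ positive for free $x$. It defines a graph $G_b$ with rows $x+\partial b_x$. Both $G$ and $G'$ have this form.

Call two positive bases *adjacent* if they differ at just one index $x$. Since their determinants agree, $b'_x-b_x$ is then a combination of the $b_y$ with $y\ne x$. So the two rows at $x$ have the same class in the Grothendieck group of $M(G_b^x)$.

Both rows contain another free vertex $y$, and $y$ is large in this monoid because $y=y+\partial b_y$. Hence both rows are large. By Lemma 4.1 they are equal, so $G_b$ and $G_{b'}$ differ by a rewriting. It remains to connect any two positive bases $b,b'$ by adjacencies.

*Step 3: the case where $b_x=b'_x=\pi$ for some free $x$.*

The entries at the other free indices give two bases of $\mathbb Z^R/\langle S,\pi\rangle$ with the same orientation. These are related by elementary operations $b_y\mapsto b_y\pm b_z$. Lift each operation to $b_y\mapsto b_y\pm b_z+N\pi$, with $N$ large enough to give a positive vector. Each lift is an adjacency.

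At the end, $b_y\equiv b'_y$ modulo $\langle S,\pi\rangle$ for every $y$. Replace $b_y$ by $b'_y$, one index at a time.

*Step 4: the general case.*

Fix distinct free vertices $x,y$. Since $|R\setminus S|\ge3$, there is a surjection $\lambda:\mathbb Z^R\to\mathbb Z$ vanishing on $S$, $b_x$ and $b'_x$. Choose $\sigma$ with $\lambda(\sigma)=1$, and make it positive by adding a multiple of $b_x$.

Then $S\cup\{b_x,\sigma\}$ is part of a basis. Complete it, correct the determinant by a sign change at a third free index, and add multiples of $\sigma$ to the new vectors. This gives a positive basis $c$ with $c_x=b_x$ and $c_y=\sigma$. Likewise there is a positive basis $c'$ with $c'_x=b'_x$ and $c'_y=\sigma$. Step 3 connects $b$ to $c$, $c$ to $c'$, and $c'$ to $b'$. ∎

Call a countable row-finite graph *admissible over $W$* if its vertex set is $C\sqcup W$, where $W$ consists of sinks, $C$ is infinite, and every vertex is reachable from every vertex of $C$. The set $W$ may be empty or infinite.

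**Lemma 4.5.** One enlargement gives an admissible graph a vertex with two loops.

*Proof.* Choose a cycle and a vertex $x\in C$ off the cycle. Let a shortest path from the cycle to $x$ start at $p$. In $M(E^x)$, the cycle and the path give $p+x\le p$. Also $p\le a(x)$. Enlarge the row at $x$ by $2x$. ∎

**Proposition 4.6.** Let $E,F$ be admissible over $W$, with the same set $C$. If $\partial_F=\partial_EU$ for an automorphism $U$ of $\mathbb Z^{(C)}$, then there is an isomorphism $L(E)\cong L(F)$ fixing the vertices.

*Proof.* By Lemmas 4.5 and 4.2, we may assume that both graphs have a vertex with two loops.

**Extension step.** Suppose $U$ fixes each element of a finite set $S$, and let $S\subset S'\subset C$ with $S'$ finite. We construct a finite set $T\supset S'$ and an admissible graph $E'$, with two loops at some vertex, such that

- $E'$ and $E$ have the same rows on $S$ and outside $T$;
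- there is an $S$-isomorphism $L(E|T)\to L(E'|T)$;
- $\partial_F=\partial_{E'}U'$ for an automorphism $U'$ fixing each element of $S'$.

Choose a finite $T\subset C$ that induces a strongly connected subgraph of $E$ and contains the following: $S'$; the supports of the vectors $Ux$ for $x\in S'$; every vertex of $C$ receiving an $F$-edge from $S'$; a vertex with two loops in $E$; and at least three vertices outside $S'$.

Let $G$ be the finite graph formed by the $E$-edges starting in $T$ and their endpoints. It is good. By Step 1 above and Lemma 4.2, there is $\pi\in\mathbb Z^T$ that is positive with respect to $\partial_G$.

The vectors $b_x=Ux$, for $x\in S'$, span a direct summand of $\mathbb Z^{(C)}$, hence of $\mathbb Z^T$. Choose a surjection $\lambda:\mathbb Z^T\to\mathbb Z$ vanishing on them and on $\pi$. Choose $\sigma$ with $\lambda(\sigma)=1$, and make it positive by adding a multiple of $\pi$. As in Step 4, we can use $\sigma$ to complete $(b_x)_{x\in S'}$ to a basis $(b_x)_{x\in T}$ of determinant $1$, with $b_x$ positive for all $x\in T\setminus S'$.

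Let $G'$ have the vertices of $G$ and the rows $x+\partial_Gb_x$ for $x\in T$. On $S'$ these are the rows of $F$. Each vertex of $T\setminus S'$ has two loops and emits an edge to every vertex of $G'$. Each vertex of $S'$ has an $F$-path to $C\setminus S'$, and the first vertex of that path outside $S'$ lies in $T$. So $G'$ is good. Proposition 4.4 applies, with $Vx=b_x$.

Let $E'$ be obtained from $E$ by using the rows of $G'$ on $T$. In $E'$, every vertex of $C$ still reaches $T$, and every vertex of $T$ reaches all vertices of $G'$. Any other vertex is reached from a vertex of $G'$ using unchanged rows. So $E'$ is admissible. Extend $V$ by the identity and put $U'=V^{-1}U$. This completes the step.

**Back and forth.** Enumerate $C=\{c_1,c_2,\dots\}$. Start with $E_0=E$, $F_0=F$ and $S_0=T_0=\emptyset$. At stage $n\geq1$, put $S_n=T_{n-1}\cup\{c_n\}$ and apply the extension step to $S_{n-1}\subset S_n$. For odd $n$, change $E_{n-1}$ to $E_n$ and put $F_n=F_{n-1}$. For even $n$, exchange the roles of the two graphs. Let $T_n\supset S_n$ be the finite set produced.

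The rows of $E_n$ and $F_n$ agree on $S_n$, and they never change afterwards. So both sequences have the same limit graph $D$. Since $T_n\subset S_{n+1}$, Lemma 4.3 applies to $E_0,E_1,E_3,\dots$ with the sets $\emptyset,T_1,T_3,\dots$. It also applies to $F_0,F_2,F_4,\dots$ with $\emptyset,T_2,T_4,\dots$. Hence $L(E)\cong L(D)\cong L(F)$, fixing the vertices. ∎

## 5. Classification

**Theorem 5.1.** Let $E,F$ be admissible over the same set $W$. Suppose that $\ker\partial_E\cong\ker\partial_F$, and that $\varphi:\operatorname{coker}\partial_E\to\operatorname{coker}\partial_F$ is an isomorphism with $\varphi[w]=[w]$ for all $w\in W$. Then there is an equivalence $\mathcal P(E)\simeq\mathcal P(F)$ that induces $\varphi$ and fixes each $w\in W$ up to isomorphism.

*Proof.* Take the sets $C_E,C_F$ of regular vertices to be disjoint. We replace both graphs by admissible graphs on $C_E\sqcup C_F\sqcup W$.

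By Lemma 4.5, assume that $E$ has a vertex $p$ with two loops. Then $p$ is large in $M(E)$. In particular, $-[z]$ is represented by a nonnegative vector for every vertex $z$. So every class in $\operatorname{coker}\partial_E$ is represented by a nonnegative vector containing $p$.

Adjoin each $y\in C_F$ to $E$ as a source, with a row that contains $p$ and represents $\varphi^{-1}[y]$. By (M1), this preserves $\mathcal P(E)$.

Next we make the new vertices $y_1,y_2,\dots$ reachable, by successive enlargements. Put $T_0=\emptyset$. At stage $n$, the relation $y_n\ll p$ holds in the monoid of the current graph, and its derivation uses the rows at finitely many vertices. Choose $x_n\in C_E$ outside this finite set and outside $T_{n-1}\cup\{p\}$. Then $y_n\ll p\le a(x_n)$ holds without using the row at $x_n$. Enlarge that row by $y_n$.

Let $T_n$ be a finite set of regular vertices containing $T_{n-1}$, $x_n$, all vertices whose rows were used in this rewriting, and the $n$th vertex in a fixed enumeration of $C_E\sqcup C_F$. Lemmas 4.2 and 4.3 give a limit graph $E^+$ with the same algebra. It is admissible over $W$.

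The equivalence $\mathcal P(E^+)\simeq\mathcal P(E)$ identifies $\operatorname{im}\partial_{E^+}$ with the kernel of
$$q:\mathbb Z^{(C_E\sqcup C_F\sqcup W)}\to\operatorname{coker}\partial_E,$$
where $q(z)=[z]$ for $z\in E^0$ and $q(y)=\varphi^{-1}[y]$ for $y\in C_F$.

Construct $F^+$ symmetrically. Then $\operatorname{im}\partial_{F^+}=\ker(\varphi q)=\operatorname{im}\partial_{E^+}$. This common image is free abelian, so both maps are split surjections onto it. Their kernels are isomorphic, by hypothesis and Lemma 2.1. Hence $\partial_{F^+}=\partial_{E^+}U$ for some automorphism $U$.

Proposition 4.6 now gives
$$\mathcal P(E)\simeq\mathcal P(E^+)\simeq\mathcal P(F^+)\simeq\mathcal P(F).$$
This equivalence fixes $W$ and sends each $z\in C_E$ to an object of class $\varphi[z]$. ∎

**Proof of Theorem B(1) and (2).** Necessity follows from Lemma 2.1, since nonzero corners are full.

For sufficiency, $\widetilde E$ is cofinal, row-finite, and has infinitely many edges on cycles. By Lemma 3.1, its core is an infinite component. By (M1), we may replace $E$ by this component, and likewise for $F$. Theorem 5.1 with $W=\emptyset$ proves (1), and realizes any given isomorphism of $K_0$-groups.

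After applying Lemma 4.5, every nonzero element of $M(F)$ dominates a large vertex, and so is large. By Lemma 4.1, nonzero objects are determined by their $K_0$-classes. This proves (2). ∎

For (3), and again in Section 6, we need a lemma on sequences. Given $(h_i)$ in a commutative monoid, call $c$ *recurrent* if for every $n$ there is $n'\geq n$ with $c\le h_n+\dots+h_{n'}$. The recurrent elements form an order ideal.

**Lemma 5.2.** If $u$ is recurrent and each $h_i$ is dominated by a multiple of $u$, then $(h_i)$ is equivalent to $(u,u,\dots)$.

*Proof.* All elements of the order ideal generated by $u$ are recurrent. We choose $c_1,c_2,\dots$ in this ideal, starting with $c_1=h_1$. Choose $c_{2k}$ so that $c_{2k-1}+c_{2k}$ is a positive multiple of $u$. Then choose $c_{2k+1}$ so that $c_{2k}+c_{2k+1}$ is the sum of a nonempty block of terms $h_i$, beginning at the first unused term. One grouping of $(c_k)$ is a grouping of $(u,u,\dots)$, and another is a grouping of $(h_i)$. ∎

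**Proof of Theorem B(3).** For a sequence $(Q_i)$ of objects, the matrix algebra $\bigoplus_{i,j}\operatorname{Hom}(Q_j,Q_i)$ depends up to isomorphism only on the equivalence class of the sequence. For an enumeration of the vertices of $E$, this algebra is $L(E)$.

Given $\mathcal P(E)\simeq\mathcal P(F)$, both $L(E)$ and $L(F)$ therefore arise from sequences of nonzero objects of $\mathcal P(F)$. All nonzero classes are large, so Lemma 5.2 makes both sequences equivalent to $(u,u,\dots)$ for any $u\ne0$. Hence $L(E)\cong L(F)$. The converse is clear. ∎

## 6. Tameness is sufficient

**Lemma 6.1.** Let $G$ be admissible over $W$, and let $C$ be its component. Suppose $\operatorname{coker}\partial_C$ is finitely generated and has larger rank than $\ker\partial_C$. Then there is a countable graph $G'$, consisting of the sinks $W$ and finitely many other vertices, and an equivalence $\mathcal P(G)\simeq\mathcal P(G')$ fixing $W$ up to isomorphism.

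*Proof.* Let $r_0,r_1,r$ be the ranks of $\operatorname{coker}\partial_C$, $\ker\partial_C$ and $\ker\partial_G$. The snake lemma gives an exact sequence
$$0\to\ker\partial_G\to\ker\partial_C\to\mathbb Z^{(W)}\to\operatorname{coker}\partial_G\to\operatorname{coker}\partial_C\to0 .$$
Lift $n$ generators of $\operatorname{coker}\partial_C$ to obtain a surjection $\mathbb Z^n\oplus\mathbb Z^{(W)}\to\operatorname{coker}\partial_G$. Let $N$ be its kernel. The intersection $N\cap\mathbb Z^{(W)}$ has rank $r_1-r$, and the projection of $N$ to $\mathbb Z^n$ has rank $n-r_0$. Thus $N$ is free of finite rank, and
$$m:=\operatorname{rank}N+r=n-r_0+r_1<n .$$

Let $\rho_1,\dots,\rho_m$ be a basis of $N$ followed by $r$ zeros. Write $x_1,\dots,x_n$ for the basis of $\mathbb Z^n$, and let $W_0$ be the finite set of elements of $W$ occurring in the $\rho_i$. Introduce a new vertex $p$, and put
$$\pi=p+\sum_{i=1}^nx_i+\sum_{w\in W_0}w .$$
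Define $G'$ on $\{p,x_1,\dots,x_n\}\sqcup W$ as follows. The regular vertices have rows
$$a(p)=p+\pi,\qquad a(x_i)=x_i+\rho_i+k\pi\quad(i\le m),$$
where $k\ge1$ is large enough to make these vectors nonnegative. Each of $x_{m+1},\dots,x_n$ emits countably infinitely many edges to every vertex.

Eliminating $p$ by the relation $\pi=0$ gives $\operatorname{coker}\partial_{G'}\cong\operatorname{coker}\partial_G$, fixing the classes of $W$. It also shows that $\ker\partial_{G'}$ has rank $r$.

The desingularization of $G'$ has the same invariants, by Lemmas 2.1 and 2.2. Because $m<n$, there is at least one infinite emitter, so this desingularization is admissible over $W$. Apply Theorem 5.1. ∎

**Lemma 6.2.** If $E$ is tame, every infinite sequence $(h_i)$ of vertices is equivalent in $M(E)$ to a sequence of vertices taking only finitely many values.

*Proof.* We first claim that every tame graph $G$ has a finite set $Z$ of vertices such that each vertex dominates an element of $Z$ in $M(G)$.

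The minimal nonempty hereditary saturated sets of $G$ are pairwise disjoint, and each contains an end. So there are finitely many. Each is cofinal and tame, hence has a core. Let $Z$ contain one vertex from each of these cores. Every vertex of a core dominates the chosen one; in a ray, all vertices are equal in $M(G)$.

For any vertex $v$, the saturation of the set reachable from $v$ contains a minimal set, since chains have finite length. Its core contains a sink or an infinite path, so (‡) shows that $v$ reaches this core. This proves the claim.

Let $J=J_H$ be the order ideal of recurrent elements for $(h_i)$. Suppose infinitely many $h_i$ lie outside $H$. Apply the claim to $E\setminus H$. There is then one vertex $z\notin H$ such that $z\le h_i$ in $M(E)/J$ for infinitely many $i$.

For each such $i$, we have $z\le h_i+c_i$ in $M(E)$ for some $c_i\in J$. Since $c_i$ is recurrent, $z\le h_i+h_{i+1}+\dots+h_{i'}$ for some $i'$. Thus $z$ is recurrent, contradicting $z\notin H$.

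So $h_i\in J$ for all $i$ greater than some $N$. Chains of order ideals have finite length, so $J$ is generated as an order ideal by one element $u\ne0$. By Lemma 5.2, the sequence is equivalent to $(h_1,\dots,h_N,u,u,\dots)$. Write $u$ as a finite sum of vertices and ungroup. ∎

**Proposition 6.3.** If $E$ is tame, then $\mathcal P(E)\simeq\mathcal P(F)$ for a graph $F$ with finitely many vertices.

*Proof.* We use induction on $\nu(E)$; the empty graph is trivial. Let $H$ be a maximal proper hereditary saturated set. Then $E\setminus H$ is cofinal and tame, so it has a core $C$. The set $H\cup C^0$ is hereditary in $E$ and has saturation $E^0$. By (M1), assume $E^0=H\cup C^0$.

*First we arrange that only finitely many vertices lie outside $H$, without changing $E_H$.*

- If $C$ is a single vertex or a finite component, there is nothing to do.
- If $C$ is an infinite component, use Lemma 6.1 and (M5).
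- If $C$ is a ray with infinitely many edges into $H$, use (M2)(ii) in reverse to replace it by one infinite emitter.
- If $C$ is a ray with finitely many edges into $H$, some terminal part of it is a hereditary ray in $E$. All vertices of that ray are isomorphic and have endomorphism algebra $K$. Replace the ray by one sink, using (M4).

*Next we arrange that only finitely many vertices of $H$ receive edges from outside $H$.* For each outside vertex that emits infinitely many edges into $H$, apply Lemma 6.2 in $E_H$ to the sequence of their ranges, and then apply (M6).

By (3.1) and induction, there is an equivalence $\Phi:\mathcal P(E_H)\simeq\mathcal P(F')$, where $F'$ has finitely many vertices. By Proposition 2.3(1), we may assume that $\Phi$ sends each of the finitely many receiving vertices to a direct sum of vertices. Move (M4) now produces a graph with finitely many vertices. ∎

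**Proof of Theorem A.** The graph $G$ is countable. By (F3), we may regard $Q$ as an object of $\mathcal P(G)$. Every vertex of $G$ is a summand of $Q$, so $\operatorname{End}(Q)$ is Morita equivalent to $L(G)$.

Clearly (a) implies (b). A unital Leavitt path algebra comes from a graph with finitely many vertices, so (b) implies (c) by Proposition 3.3. Finally, (c) implies (a) by Propositions 6.3 and 2.3(2). ∎

## 7. Consequences and examples

**Corollary 7.1.** For a row-finite graph $E$, the following are equivalent.

1. Every nonzero corner of $L(E)$ is a Leavitt path algebra.
2. $vL(E)v$ is a Leavitt path algebra for every vertex $v$.
3. The subgraph reachable from each vertex is tame.

*Proof.* Each end of a finite union of hereditary subgraphs comes from an end of one of them. So a finite union of tame hereditary subgraphs is tame. Apply Theorem A. ∎

The three graphs below are strongly connected and have vertices $v_0,v_1,\dots$.

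**Example 7.2.** Let $E$ be $v_0\rightleftarrows v_1\rightleftarrows v_2\rightleftarrows\cdots$. The vectors $v_0,\partial v_0,\partial v_1,\dots$ form a basis of $\mathbb Z^{(E^0)}$, by triangularity. So $\ker\partial=0$ and $\operatorname{coker}\partial\cong\mathbb Z$, with generator $[v_0]$. Every nonzero corner is a Leavitt path algebra, although every vertex reaches infinitely many others. By Theorem B, $v_0L(E)v_0$ is the algebra of one vertex with countably infinitely many loops.

**Example 7.3.** Double every rightward edge in Example 7.2. Set $c_0=1$, $c_1=1/2$ and $c_{n+1}=(c_n-c_{n-1})/2$. Then $[v_n]\mapsto c_n$ defines a homomorphism $\operatorname{coker}\partial\to\mathbb Q$, and $c_n$ has $2$-adic valuation $-n$. So the cokernel is not finitely generated, and no nonzero corner is a Leavitt path algebra.

**Example 7.4.** Put $B=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and define $E$ by
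$$\partial_E=(B\oplus B\oplus\cdots)(1\oplus B\oplus B\oplus\cdots).$$
This matrix is nonnegative, irreducible and invertible on $\mathbb Z^{(E^0)}$. Its kernel and cokernel both vanish, so the strict rank inequality fails. No nonzero corner of $L(E)$ is a Leavitt path algebra.

In contrast, every nonzero corner of $C^*(E)$ by a projection is a unital Kirchberg algebra satisfying the UCT, with trivial $K$-theory. By the Kirchberg–Phillips theorem it is the graph algebra $\mathcal O_2$. So the algebraic and $C^*$-algebraic corner problems have different answers.
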